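\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Laplacian Spectrum and Domination\\ in Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma(G)$ be the domination number of a graph $G$ and let $\mu(G)$ be the number of its Laplacian eigenvalues in $[0,1)$. Hedetniemi, Jacobs and Trevisan proved that $\mu(G)\leqslant\gamma(G)$, and Rajendraprasad and Sankaranarayanan proved that $\gamma(T)/\mu(T)<4/3$ for trees. We show that $\gamma(G)/\mu(G)=O_h(t)$ for every $K_h$-minor-free graph in which any two vertices have at most $t$ common neighbors. The linear dependence on $t$ is optimal. The proof rests on an asymptotically sharp bound, $\lambda_{k+1}\leqslant(d_1+\dots+d_{C_hk})/n$, for the small Laplacian eigenvalues of any $K_h$-minor-free graph in terms of its largest degrees. For planar graphs, with no further hypothesis, we show that $O(\mu(G))$ vertices dominate $G$ at distance two. This fails at distance one. Finally, among the minor-closed classes of graphs on a fixed surface, we determine exactly those on which $\gamma/\mu$ is bounded.
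\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple graph on $n\geqslant1$ vertices with degrees $d_1\geqslant\dots\geqslant d_n$. Its \emph{Laplacian matrix} $L$ is the diagonal matrix of degrees minus the adjacency matrix. We list the eigenvalues of $L$ as $0=\lambda_1\leqslant\dots\leqslant\lambda_n$ and write $\mu(G)$ for the number of them that are less than $1$. Let $\gamma_r(G)$ be the least size of a set $S$ such that every vertex is within distance $r$ of $S$. Then $\gamma(G)=\gamma_1(G)$ is the \emph{domination number}. The two parameters $\mu$ and $\gamma$ were first compared by Hedetniemi, Jacobs and Trevisan.

\begin{lemma}[\cite{HJT}]\label{lem:HJT}
Every graph $G$ satisfies $\mu(G)\leqslant\gamma(G)$.
\end{lemma}

Cardoso, Jacobs and Trevisan \cite{CJT} investigated how well $\mu$ approximates $\gamma$. They found that the ratio $\gamma/\mu$ is unbounded in general, and asked about trees. Rajendraprasad and Sankaranarayanan \cite{RS} showed that its supremum over trees is $4/3$. Their proof follows a diagonalization of $L-I$ from the leaves to the root, and so depends on the absence of cycles. Our main result is that a bounded ratio persists in every proper minor-closed class, provided no two vertices have many common neighbors.

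\begin{theorem}\label{thm:main}
For every $h\geqslant3$ there is a constant $c_h$ with the following property. If $t\geqslant1$ and $G$ is a $K_h$-minor-free graph in which any two vertices have at most $t$ common neighbors, then
\[1\leqslant\frac{\gamma(G)}{\mu(G)}\leqslant c_h\,t.\]
\end{theorem}

No bound on the degrees is assumed. The theorem covers, for example, outerplanar graphs and the graphs of girth at least five on any fixed surface. The excluded minor cannot be dispensed with, and the dependence on $t$ is optimal even for bipartite planar graphs (Section~\ref{sec:examples}). The latter is shown by the following graphs.

\begin{definition}\label{def:B}
The graph $B_t$ consists of two \emph{roots} $a,b$ and $t$ disjoint paths $x_iy_iz_i$, with every $x_i$ and every $z_i$ joined to both roots (Figure~\ref{fig:B}).
\end{definition}

Our next two results deal with graphs in which common neighbors are unrestricted. In a planar graph, $\mu$ always lies between two domination numbers, up to a constant factor.

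\begin{theorem}\label{thm:planar}
There is an absolute constant $c>0$ such that every planar graph $G$ satisfies
\[c\,\gamma_2(G)\leqslant\mu(G)\leqslant\gamma_1(G).\]
\end{theorem}

Here $\gamma_2$ cannot be replaced by $\gamma_1$, and for $K_5$-minor-free graphs the lower bound fails with $\gamma_r$ for every $r$. For ordinary domination, the graphs $B_t$ are the only obstruction in a wide range of classes.

\begin{theorem}\label{thm:classes}
Let $\mathcal C$ be a minor-closed class that does not contain $K_{3,s}$ for some $s$. Then $\gamma/\mu$ is bounded on $\mathcal C$ if and only if $B_t\notin\mathcal C$ for some $t$.
\end{theorem}

This applies to every minor-closed class of graphs embeddable in a fixed surface. It also shows that $\gamma/\mu$ is bounded on graphs of treewidth at most $k$ exactly when $k\leqslant2$, since $B_2$ has a $K_4$ minor and every $B_t$ has treewidth at most $3$.

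Theorem~\ref{thm:main} is derived from the following eigenvalue bound, which holds for all minor-free graphs.

\begin{theorem}\label{thm:eigen}
For every $h\geqslant3$ there is an integer $C_h=O(h^4\log^3h)$ such that every $K_h$-minor-free graph satisfies
\[\lambda_{k+1}\leqslant\frac{d_1+d_2+\dots+d_{C_hk}}{n}\qquad\text{for }1\leqslant k\leqslant n/C_h.\]
\end{theorem}

The point is that there is no constant in front of the fraction. The bound is attained up to a factor $1+o(1)$ whenever $k=o(n)$. This precision is needed for domination, since a constant factor would leave a constant proportion of the vertices undominated.

\paragraph{Background.}
Earlier comparisons of $\mu$ and $\gamma$ in the reverse direction of Lemma~\ref{lem:HJT} concern trees and graphs close to trees. Wang \cite{Wang} refined the result of \cite{RS} by finding the maximum of $7\gamma-9\mu$ over trees of each order. Guo, Xue and Liu \cite{GXL} proved that $\mu\geqslant(d+1)/3$ for trees of diameter $d$. Guo, Hu and Tang \cite{GHT} described the extremal trees, and their paper also reviews the work on unicyclic graphs. Theorem~\ref{thm:planar} implies that $\mu=\Omega(d)$ for all connected planar graphs.

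Spielman and Teng \cite{ST} proved that $\lambda_2=O(d_1/n)$ for planar graphs. Biswal, Lee and Rao \cite{BLR} extended this to $K_h$-minor-free graphs, and Kolbe and Spalding-Jamieson \cite{KS} recently improved the dependence on $h$. Kelner, Lee, Price and Teng \cite{KLPT} proved that $\lambda_k=O_h(d_1k/n)$. The closest predecessor of Theorem~\ref{thm:eigen} is Lee's bound $O((d_1+\dots+d_k)/n)$ for the normalized Laplacian of a planar graph \cite{Lee}. All of these carry a multiplicative constant. Theorem~\ref{thm:eigen} implies that the Slater number $\min\{j:(d_1+1)+\dots+(d_j+1)\geqslant n\}$ is at most $C_h\mu$. That number was compared with $\gamma$ in sparse graphs by Gentner and Rautenbach \cite{GR}.

The main tool for Theorem~\ref{thm:eigen} is a lower bound on the number of negative eigenvalues of a symmetric matrix supported on a minor-free graph (Theorem~\ref{thm:inertia}). It is a discrete counterpart of a result for Schr\"odinger operators on surfaces, due to Grigor'yan, Netrusov and Yau \cite{GNY} for nonnegative potentials and to Grigor'yan, Nadirashvili and Sire \cite{GNS} for potentials of both signs.

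\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects the facts that we need on inertia and excluded minors. Section~\ref{sec:main} proves Theorems~\ref{thm:eigen} and~\ref{thm:main}, and Section~\ref{sec:examples} gives the examples that show tightness. Sections~\ref{sec:planar} and~\ref{sec:classes} prove Theorems~\ref{thm:planar} and~\ref{thm:classes}. Section~\ref{sec:conclusion} lists some open questions.

\section{Inertia and Excluded Minors}\label{sec:prelim}

For a real symmetric matrix $M$, let $n_-(M)$ be the number of its negative eigenvalues. By Sylvester's Law of Inertia, this is the largest dimension of a subspace on which the form $f^TMf$ is negative definite. In particular $\mu(G)=n_-(L-I)$. We regard vectors as functions on $V$ and write $\phi f$ for the pointwise product. Expanding the squares gives
\begin{equation}\label{eq:ground}
(\phi f)^TM(\phi f)=\sum_v\phi(v)(M\phi)(v)f(v)^2-\sum_{\{u,v\}}M_{uv}\phi(u)\phi(v)\big(f(u)-f(v)\big)^2,
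\end{equation}
where the second sum is over unordered pairs of distinct vertices.

Put $Q(f)=f^T(L-I)f$. For $W\subseteq V$, let $N(W)$ be the set of vertices outside $W$ with a neighbor in $W$, and let $d_W(v)$ be the number of neighbors of $v$ in $W$.

\begin{definition}
A set $W\subseteq V$ is \emph{stiff} if $Q(f)\geqslant0$ for every $f$ supported on $W$.
\end{definition}

\begin{observation}\label{obs:stiff}
Let $W\subseteq V$.
\begin{enumerate}
\item[(a)] If $W$ is stiff, then $\mu(G)\leqslant|V\setminus W|$.
\item[(b)] If $\phi$ is positive on $W$ and zero elsewhere, and $(L-I)\phi\geqslant0$ on $W$, then $W$ is stiff.
\item[(c)] If $W$ is stiff, $f$ is supported on $W$ and $Q(f)=0$, then $(L-I)f=0$ on $W$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (a) is Cauchy interlacing, and (b) follows from \eqref{eq:ground}. Part (c) holds because a positive semidefinite form vanishes only on the kernel of its matrix.
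\end{proof}

We use two known properties of minor-free graphs.

\begin{lemma}[\cite{Kostochka,Thomason}]\label{lem:density}
There are positive integers $\delta_h=O(h\sqrt{\log h})$, nondecreasing in $h$, such that every $K_h$-minor-free graph $H$ has at most $\delta_h|V(H)|$ edges.
\end{lemma}

\begin{lemma}[\cite{KPR,CF}]\label{lem:padded}
There are positive integers $\beta_h=O(\log h)$ with the following property. Give positive lengths to the edges of a connected $K_h$-minor-free graph, consider its shortest-path metric, and let $\Lambda>0$. Then there is a random partition of the vertices into parts of diameter at most $\Lambda$ such that each closed ball of radius $\Lambda/\beta_h$ lies in a single part with probability at least $1/2$.
\end{lemma}

\section{Proof of the Main Result}\label{sec:main}

In this section $h\geqslant3$ and $G$ is $K_h$-minor-free. We set
\[\delta=\delta_h,\qquad\kappa=\delta_{h^2},\qquad\beta=\beta_h,\qquad q=(144\beta\kappa)^2,\qquad A=384q.\]

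\subsection{Spreading the Vertices Apart}

We first find edge lengths under which few pairs of vertices are close. The method, which uses flows of minimum congestion, comes from \cite{BLR,KLPT}. We need it for arbitrary vertex masses, so we give the proof. The next lemma is in the spirit of the almost-embeddings of Korhonen and Lokshtanov \cite{KL}.

\begin{lemma}\label{lem:paths}
Let $H$ be a simple graph with $V(H)\subseteq V$. Suppose that each edge of $H$ is assigned a path in $G$ with the same ends, and that edges with no common end have disjoint paths. Then $|E(H)|\leqslant\kappa|V(H)|$.
\end{lemma}

\begin{proof}
Otherwise $H$ has a $K_{h^2}$ minor, with branch sets $Y_{ij}$ for $1\leqslant i,j\leqslant h$. Let $Y_i=\bigcup_jY_{ij}$, and let $X_i$ be the union of the paths assigned to the edges of $H[Y_i]$. The subgraphs $X_i$ are connected and pairwise disjoint, and $X_i$ contains $Y_i$. For $i<j$, choose an edge of $H$ between $Y_{ij}$ and $Y_{ji}$. These edges form a matching, so their paths are pairwise disjoint. The path for $i<j$ joins $X_i$ to $X_j$ and avoids every other $X_l$. This gives a $K_h$ minor in $G$, a contradiction.
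\end{proof}

For $m:V\to[0,1]$, the \emph{mass} of a set $Y$ is $m(Y)=\sum_{v\in Y}m(v)$. The \emph{mass} of an unordered pair $\{u,v\}$ of distinct vertices is $m(u)m(v)$.

\begin{lemma}\label{lem:spread}
Let $G$ be connected, let $m:V\to[0,1]$, and suppose that $T=m(V)\geqslant2q+1$. Then there is $\omega:V\to(0,\infty)$ with $\|\omega\|^2\leqslant5\kappa^2T/q$ such that, when each edge $uv$ has length $\omega(u)+\omega(v)$, the pairs at distance less than $1$ have total mass at most $qT$.
\end{lemma}

\begin{proof}
A \emph{flow} $F$ gives a nonnegative weight to each path with at least one edge, so that the total weight is $qT$ and the paths with ends $u,v$ have total weight at most $m(u)m(v)$. Flows exist, because all the pairs together have mass at least $(T^2-T)/2\geqslant qT$. Let $c_F(x)$ be the total weight of the paths containing the vertex $x$. We claim that
\begin{equation}\label{eq:congestion}
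\|c_F\|^2\geqslant\frac{q^3T}{4\kappa^2}.
\end{equation}

Let $p=2\kappa/q\leqslant1$. Make each vertex $v$ a terminal with probability $p\,m(v)$, independently. For each pair of terminals $u,v$, independently select at most one path between them, taking $P$ with probability $F(P)/(m(u)m(v))$. In expectation there are $pT$ terminals and $p^2qT$ selected paths. Two paths $P,P'$ with four distinct ends are both selected with probability $p^4F(P)F(P')$. So the expected number of such selected pairs that intersect is at most $p^4\|c_F\|^2/2$. After one path is deleted from each of these pairs, Lemma~\ref{lem:paths} applies. Hence
\[p^2qT-\tfrac12p^4\|c_F\|^2\leqslant\kappa pT=\tfrac12p^2qT,\]
which is \eqref{eq:congestion}.

The flows form a compact convex set. Choose $F$ to minimize $\|c_F\|$, and let $\omega_0=qT\,c_F/\|c_F\|^2$. By \eqref{eq:congestion}, $\|\omega_0\|^2\leqslant4\kappa^2T/q$. By minimality, every flow $F'$ has $\langle c_F,c_{F'}\rangle\geqslant\|c_F\|^2$, that is,
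\[\sum_PF'(P)\sum_{x\in P}\omega_0(x)\geqslant qT.\]
So no flow is supported on the paths with $\sum_{x\in P}\omega_0(x)<1$. The pairs joined by such paths therefore have total mass less than $qT$. Obtain $\omega$ by adding a small positive constant to $\omega_0$. The length of a path $P$ with at least one edge is then at least $\sum_{x\in P}\omega_0(x)$, and the lemma follows.
\end{proof}

\subsection{A Lower Bound on the Inertia}

\begin{lemma}\label{lem:positive}
Let $m:V\to[0,1]$, and let $w_{uv}\geqslant0$ be edge weights with $\sum_uw_{uv}\leqslant1$ for every $v$. Put $\mathcal E(f)=\sum_{uv\in E}w_{uv}(f(u)-f(v))^2$. Then the form $\mathcal E(f)-\sum_vm(v)f(v)^2$ is negative definite on a subspace of dimension at least $m(V)/A$.
\end{lemma}

\begin{proof}
Let $T=m(V)$. If $0<T<96q$, the constant functions suffice, so assume that $T\geqslant96q$. By adding bridges of weight zero we may assume that $G$ is connected. Take the edge lengths from Lemma~\ref{lem:spread} and apply Lemma~\ref{lem:padded} with $\Lambda=1/2$. Define the \emph{core} of a part to be the set of vertices whose ball of radius $1/(2\beta)$ lies in that part. Fix a partition in which the cores have total mass at least $T/2$.

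The parts $Y$ satisfy $\sum_Ym(Y)^2\leqslant2qT+T\leqslant3qT$. So the parts of mass greater than $12q$ have total mass at most $T/4$, and we discard them. Greedily merge the remaining cores into groups of mass between $12q$ and $24q$, leaving over a mass less than $12q$. This gives groups $U_1,\dots,U_N$ with
\[N\geqslant\frac{T/4-12q}{24q}\geqslant\frac{T}{192q}.\]
Distinct groups are at distance more than $1/(2\beta)$. Hence the functions
\[f_i(v)=\max\{0,\,1-4\beta\dist(v,U_i)\}\]
have disjoint supports. Each edge meets at most two of the supports, so
\[\sum_i\mathcal E(f_i)\leqslant2(4\beta)^2\sum_{uv\in E}w_{uv}(\omega(u)+\omega(v))^2\leqslant64\beta^2\|\omega\|^2\leqslant\frac{T}{64}.\]
At most $T/(384q)$ of the functions have $\mathcal E(f_i)\geqslant6q$. Thus at least $T/(384q)=T/A$ of them have $\mathcal E(f_i)<6q$. Let $f=\sum a_if_i$ be a nonzero combination of the latter. Using again that each edge meets at most two supports,
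\[\mathcal E(f)\leqslant2\sum a_i^2\mathcal E(f_i)<12q\sum a_i^2\leqslant\sum_vm(v)f(v)^2.\qedhere\]
\end{proof}

We must also allow masses of both signs. As in \cite{GNS}, we reduce this to the nonnegative case by solving a variational problem. There the potential is varied. Here we minimize the quadratic form itself over a cube.

\begin{theorem}\label{thm:inertia}
Let $M$ be a real symmetric matrix indexed by $V$, with $M_{uv}=0$ whenever $u$ and $v$ are distinct and nonadjacent. Suppose that in every row the negative entries have absolute values summing to at most $\Delta$, where $\Delta>0$. Then
\[-\one^TM\one\leqslant A\,\Delta\,n_-(M).\]
\end{theorem}

\begin{proof}
By scaling, assume that $\Delta=1$. Let $\phi$ minimize $\phi^TM\phi$ over $[0,1]^V$, and put
\[m(v)=-\phi(v)(M\phi)(v),\qquad w_{uv}=\max\{0,-M_{uv}\}\,\phi(u)\phi(v)\quad(uv\in E).\]
If $\phi(v)>0$, then $(M\phi)(v)\leqslant0$, since otherwise decreasing $\phi(v)$ would decrease the form. So $m\geqslant0$. The hypothesis on the rows gives $m(v)\leqslant1$ and $\sum_uw_{uv}\leqslant1$. Moreover $m(V)=-\phi^TM\phi\geqslant-\one^TM\one$. By \eqref{eq:ground},
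\[(\phi f)^TM(\phi f)\leqslant\mathcal E(f)-\sum_vm(v)f(v)^2.\]
On the subspace given by Lemma~\ref{lem:positive}, the right side is negative for $f\neq0$. So $f\mapsto\phi f$ is injective there, and $M$ is negative definite on the image. Hence $n_-(M)\geqslant m(V)/A$.
\end{proof}

\subsection{Handling High-degree Vertices}

Applied directly to $L-\lambda_{k+1}I$, Theorem~\ref{thm:inertia} gives a bound in terms of $d_1$. To do better, we first scale down the rows and columns of the vertices of high degree.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:eigen}}]
Let $C_h=4A$, which is $O(h^4\log^3h)$. Put $N=2Ak$, $\theta=\lambda_{k+1}$ and $\Delta=d_N$. We identify $V$ with $\{1,\dots,n\}$, so that the vertex $i$ has degree $d_i$.

Since $n\geqslant2N$, more than $N$ vertices have degree at most $\Delta$. By Lemma~\ref{lem:density}, $G$ is $(2\delta+1)$-colorable. As $2A\geqslant2\delta+1$, some $k+1$ of these vertices are independent. Functions supported on them have Rayleigh quotient at most $\Delta$, so $\theta\leqslant\Delta$. In particular we may assume that $\Delta>0$.

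Let $\phi_i=\Delta/d_i$ for $i\leqslant N$ and $\phi_i=1$ for $i>N$. Let $\Phi$ be the diagonal matrix with these entries, and let $M=\Phi(L-\theta I)\Phi$. By Sylvester's Law of Inertia, $n_-(M)\leqslant k$. The negative entries in row $i$ of $M$ have total absolute value at most
\[\phi_id_i+\max\{0,\theta-d_i\}\leqslant\Delta.\]
So Theorem~\ref{thm:inertia} gives
\begin{equation}\label{eq:upper}
\theta\|\phi\|^2-\phi^TL\phi\leqslant A\Delta k.
\end{equation}
For every edge $ij$ we have $(\phi_i-\phi_j)^2\leqslant(1-\phi_i)^2+(1-\phi_j)^2$. Hence the left side of \eqref{eq:upper} is at least
\[\theta n-\sum_{i\leqslant N}\Big(\theta(1-\phi_i^2)+d_i(1-\phi_i)^2\Big).\]
Since $\theta\leqslant\Delta$ and $d_i\phi_i=\Delta$, the $i$-th summand is at most $d_i-\Delta+\Delta\phi_i(1-\phi_i)\leqslant d_i-\frac34\Delta$. Therefore
\[\theta n\leqslant\sum_{i\leqslant N}d_i-\tfrac34N\Delta+A\Delta k\leqslant\sum_{i\leqslant N}d_i\leqslant\sum_{i\leqslant C_hk}d_i.\qedhere\]
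\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

It remains to bound the number of edges wasted on vertices that are dominated more than once. This is a standard contraction argument.

\begin{lemma}\label{lem:overlap}
Let $S,U\subseteq V$ be disjoint, and suppose that any two vertices of $S$ have at most $t$ common neighbors in $U$, where $t\geqslant1$. Then
\[\sum_{v\in U}\max\{0,d_S(v)-1\}\leqslant2\delta^2t|S|.\]
\end{lemma}

\begin{proof}
Let $U'=\{v\in U:d_S(v)\geqslant2\}$. Assign to as many $v\in U'$ as possible a pair of neighbors of $v$ in $S$, using no pair twice. The pairs used form a graph $H$ on $S$ that is a minor of $G$, so $|E(H)|\leqslant\delta|S|$. By maximality, every vertex of $U'$ is adjacent to both ends of some edge of $H$. Hence $|U'|\leqslant t\delta|S|$, and there are at most $\delta(|U'|+|S|)\leqslant2\delta^2t|S|$ edges between $U'$ and $S$.
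\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The lower bound is Lemma~\ref{lem:HJT}. For the upper bound, let $c_h=4\delta^2C_h$ and $\mu=\mu(G)\geqslant1$. We may assume that $C_h\mu\leqslant n$. Let $S$ consist of $C_h\mu$ vertices of largest degree, and let $U_0$ be the set of vertices that $S$ does not dominate. Since $\lambda_{\mu+1}\geqslant1$, Theorem~\ref{thm:eigen} and Lemmas~\ref{lem:density} and~\ref{lem:overlap} give
\[n\leqslant2|E(G[S])|+\sum_{v\notin S}d_S(v)\leqslant2\delta|S|+\big(n-|S|-|U_0|\big)+2\delta^2t|S|.\]
So the dominating set $S\cup U_0$ has size at most $4\delta^2t|S|=c_ht\mu$.
\end{proof}

\section{Tight Examples}\label{sec:examples}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=2pt}]
\node[v,fill=black,label=above:{\scriptsize$a$}] (a) at (4,1.5) {};
\node[v,fill=black,label=below:{\scriptsize$b$}] (b) at (4,-1.5) {};
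\foreach \i in {0,1,2}{
 \node[v] (x\i) at (3*\i,0) {};
 \node[v] (y\i) at (3*\i+1,0) {};
 \node[v] (z\i) at (3*\i+2,0) {};
 \draw (x\i)--(y\i)--(z\i) (a)--(x\i)--(b) (a)--(z\i)--(b);}
\end{tikzpicture}
\caption{The graph $B_3$. The roots are drawn in black.}\label{fig:B}
\end{figure}

\paragraph{Common neighbors.}
In $B_t$, let $\phi$ be $2$ at each $y_i$, $1$ at each $x_i$ and $z_i$, and $0$ at the roots. Then $(L-I)\phi=0$ away from the roots, so $\mu(B_t)\leqslant2$ by Observation~\ref{obs:stiff}. The closed neighborhoods of the $y_i$ are disjoint, so $\gamma(B_t)\geqslant t$. The graph $B_t$ is planar and bipartite, and for $t\geqslant2$ any two vertices have at most $2t$ common neighbors. Thus the linear dependence on $t$ in Theorem~\ref{thm:main} is optimal for $h\geqslant5$, and $\gamma_2$ cannot be replaced by $\gamma_1$ in Theorem~\ref{thm:planar}.

\paragraph{The excluded minor.}
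There are infinitely many $5$-regular bipartite Ramanujan graphs \cite{MSS}. They satisfy $\lambda_2\geqslant5-2\sqrt4=1$. So they have $\mu=1$ and $\gamma\geqslant n/6$, although any two vertices have at most five common neighbors.

\paragraph{Planarity.}
Take $t$ complete $4$-ary trees of depth $r\geqslant1$, and join all their leaves to two new vertices $a,b$. This graph has treewidth at most $3$, so it is $K_5$-minor-free. Let $\phi$ be $2^{-j}$ at depth $j$, and $0$ at $a$ and $b$. Then $(L-I)\phi\geqslant0$ on the trees, so $\mu\leqslant2$. The balls of radius $r$ about the tops of the trees are disjoint, so $\gamma_r\geqslant t$.

\paragraph{The eigenvalue bound.}
A disjoint union of $k$ stars, each with at least three vertices, has $\lambda_{k+1}=1$. For this graph the bound of Theorem~\ref{thm:eigen} is at most $1+C_hk/n$.

\section{Distance-two Domination in Planar Graphs}\label{sec:planar}

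\subsection{Reduction to Stiff Sets}

The next lemma serves for both Theorem~\ref{thm:planar} and Theorem~\ref{thm:classes}. Its proof is a recursive division by separators in the manner of Frederickson \cite{Fred}. We use the following fact from \cite{RS2}. If a graph has treewidth $w$ and $X$ is a set of its vertices, then the vertex set has a partition $V_1,Z,V_2$ with $|Z|\leqslant w+1$, no edge between $V_1$ and $V_2$, and $|V_j\cap X|\leqslant\frac23|X|$ for $j=1,2$.

\begin{lemma}\label{lem:reduction}
Let $\mathcal C$ be a class closed under taking induced subgraphs, and let $r,c$ be positive integers. Suppose that for every $G\in\mathcal C$,
\begin{enumerate}
\item[(i)] the treewidth of $G$ is at most $c\sqrt{\gamma_r(G)}-1$, and
\item[(ii)] every stiff set $W$ has at most $c|N(W)|$ vertices at distance more than $r$ from $N(W)$.
\end{enumerate}
Then $\gamma_r/\mu$ is bounded on $\mathcal C$.
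\end{lemma}

\begin{proof}
Fix $G\in\mathcal C$ and a set $S$ of size $\gamma_r(G)$ that dominates $G$ at distance $r$. For $W\subseteq V$, let $X(W)=(S\cap W)\cup N(W)$. Let $\mu(W)$ be the number of negative eigenvalues of the principal submatrix of $L-I$ on $W$. Let $g(W)$ be the least size of a set $Y\subseteq W$ such that every vertex of $W$ is within distance $r$ of $Y\cup N(W)$. Put $K=12c^2$ and $\rho=12K^2$, and let $F(x)=\max\{0,x/2-K\sqrt x\}$, which is nondecreasing. We prove by induction on $x=|X(W)|$ that
\begin{equation}\label{eq:induction}
g(W)\leqslant\rho\,\mu(W)+c|N(W)|+F(x).
\end{equation}

Suppose that $x\leqslant\rho$. If $W$ is stiff, then $g(W)\leqslant c|N(W)|$ by (ii). Otherwise $\mu(W)\geqslant1$ and $g(W)\leqslant|S\cap W|\leqslant\rho$.

Now let $x>\rho$. The set $X(W)$ dominates $G[W\cup N(W)]$ at distance $r$. By (i), this subgraph has a partition $V_1,Z,V_2$ as above, with $X=X(W)$ and $|Z|\leqslant c\sqrt x$. Choose $\alpha_1,\alpha_2\in[\frac13,\frac23]$ with sum $1$ and $|V_j\cap X(W)|\leqslant\alpha_jx$. Let $W_j=W\cap V_j$. Since $N(W_j)\subseteq(N(W)\cap V_j)\cup Z$, we have
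\begin{gather*}
g(W)\leqslant g(W_1)+g(W_2)+|Z|,\qquad|N(W_1)|+|N(W_2)|\leqslant|N(W)|+2|Z|,\\
|X(W_j)|\leqslant x_j:=\alpha_jx+c\sqrt x<x.
\end{gather*}
There is no edge between $W_1$ and $W_2$, so $\mu(W_1)+\mu(W_2)\leqslant\mu(W)$. Finally, $x_j\geqslant4K^2$ and $\sqrt{\alpha_1}+\sqrt{\alpha_2}\geqslant4/3$, so
\[F(x_1)+F(x_2)+(1+2c)|Z|\leqslant\frac x2+\Big(2c+2c^2-\frac43K\Big)\sqrt x\leqslant F(x).\]
Adding \eqref{eq:induction} for $W_1$ and $W_2$ now gives it for $W$.

For $W=V$, \eqref{eq:induction} yields $\gamma_r(G)\leqslant\rho\mu(G)+\gamma_r(G)/2$. Hence $\gamma_r(G)\leqslant2\rho\mu(G)$.
\end{proof}

Let $W$ be a stiff set and $R=N(W)$. Every $f$ supported on $W$ satisfies
\begin{equation}\label{eq:Q}
Q(f)=\sum_{uv\in E(G[W])}\big(f(u)-f(v)\big)^2+\sum_{v\in W}\big(d_R(v)-1\big)f(v)^2.
\end{equation}

\begin{definition}
A vertex $v\in W$ is \emph{bare} if $d_R(v)=0$ and \emph{double} if $d_R(v)=2$. It is \emph{far} if it is bare and all its neighbors are bare.
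\end{definition}

The far vertices are exactly the vertices of $W$ at distance more than $2$ from $R$.

\subsection{Stiff Sets in Plane Graphs}

In this subsection $G$ is drawn on the sphere, $W$ is stiff and $R=N(W)$. We bound the number of far vertices by constructing a test function for \eqref{eq:Q}. We may delete the vertices outside $W\cup R$ and the edges inside $R$.

\begin{definition}
A \emph{cap} is a closed disc bounded by a triangle $auv$, with $a\in R$ and $u,v\in W$, whose interior contains no vertex of $R$. A \emph{cell} is a closed disc bounded by a cycle $aubv$, with $a,b\in R$ and $u,v$ double, whose interior contains no vertex of $R$ and no double vertex. In both cases $u$ and $v$ are the \emph{corners}. The \emph{cost} of a cap or cell $D$ under $f$ is the sum of $(f(x)-f(y))^2$ over the edges $xy$ of $G[W]$ in $D$, minus the sum of $f(x)^2$ over the bare vertices $x$ in $D$. We write $n_D$ for the number of these bare vertices.
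\end{definition}

Interior vertices of a cap or cell have at most one neighbor in $R$, and boundary vertices are never bare. Let $D$ be any closed disc bounded by a cycle, with no vertex of $R$ in its interior. Let $av$ be an edge of this cycle with $a\in R$ and $v\in W$. By planarity, the caps properly contained in $D$ that have $av$ as a side are nested. The largest, if there is one, is the \emph{outer cap} of $D$ at $av$. It contains every triangle $avp$ drawn in $D$, except the boundary of $D$ itself.

\begin{lemma}\label{lem:cap}
Let $D$ be a cap or a cell with corners $u,v$. Let $f(u)=s$ and $f(v)=s'$, where $0<s/2\leqslant s'\leqslant s$, and put $\sigma=s-s'$. Then $f$ extends to the interior of $D$ with cost at most $2\sigma^2-n_Ds'^2/2$ if $D$ is a cap, and at most $4\sigma^2-n_Ds'^2/2$ if $D$ is a cell.
\end{lemma}

\begin{proof}
Let $D$ be a cap bounded by $auv$, and use induction on the number of interior vertices. If $D$ has an outer cap $D_1$ at $av$, let $z$ be its other corner and set $f(z)=s'+\sigma/2$. In that case let $D_2$ be the outer cap at $az$, if there is one, of the disc in $D$ bounded by $auvz$. Give the value $s$ to every other vertex inside $D$ that is not interior to $D_1$ or $D_2$. Extend $f$ to $D_1$ and $D_2$ by induction.

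Apart from the credit for their bare vertices, $D_1$ and $D_2$ cost at most $\sigma^2/2$ each, and the edge $uv$ costs $\sigma^2$. Any other edge whose ends have different values joins $v$ or $z$ to a vertex $p$ of value $s$. This vertex is bare, since otherwise the edge would lie in $D_1$ or $D_2$. A bare vertex of value $s$, together with its edges to $v$ and $z$, contributes at most $\frac54\sigma^2-s^2\leqslant-s'^2/2$. This proves the bound for caps.

Now let $D$ be a cell bounded by $aubv$. Take its outer caps at $av$ and $bv$, where they exist. Their interiors are disjoint, and neither has a corner interior to the other. Give the value $s$ to all vertices inside $D$ that are not interior to these caps, and extend $f$ to the caps by the first part. The edge $uv$, if it is drawn in $D$, lies in the caps. Any other edge whose ends have different values joins $v$ to a bare vertex, which contributes at most $\sigma^2-s^2\leqslant-s'^2/2$.
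\end{proof}

Call a cell \emph{bad} if it contains a far vertex.

\begin{lemma}\label{lem:bad}
Let $D$ be a bad cell, and let $f=3/5$ at both corners. Then $f$ extends to the interior of $D$ with cost at most $-1.92-n_D/20$.
\end{lemma}

\begin{proof}
Let $y$ be a far vertex in $D$, of degree $d$. If $d=0$ then $Q(\one_y)<0$, and if $d=1$ then $f=\one_y$ contradicts Observation~\ref{obs:stiff}(c). So $d\geqslant2$. Among $D$ and the caps contained in $D$, choose a minimal disc $D_0$ containing $y$, and let $u,v$ be its corners. Give the value $3/5$ to all vertices of $W$ in $D$ that are not interior to $D_0$.

The boundary of $D_0$ has two or four edges between $R$ and $W$. Take the outer cap of $D_0$ at each of them, where it exists. If $D_0=D$, then no edge $uv$ is drawn in $D$, since it would split $D$ into two caps. So each outer cap has a corner $p$ interior to $D_0$ and meets the boundary of $D_0$ in exactly one edge. As $p$ is adjacent to both ends of this edge, it is not interior to any other outer cap. Hence the outer caps have disjoint interiors. By minimality none of them contains $y$. The neighbors of $y$ are bare, so they too are interior to $D_0$ and outside these caps.

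Set $f(y)=d/(d-1)$. Give the value $1$ to every other interior vertex of $D_0$ that is not interior to an outer cap, and extend $f$ to the outer caps by Lemma~\ref{lem:cap}. An edge outside these caps whose ends have different values either is incident with $y$ or joins $u$ or $v$ to a bare vertex of value $1$. The contributions to the cost are as follows.
\begin{itemize}
\item The outer caps contribute at most $4\cdot2\cdot(2/5)^2=1.28$, minus $0.18$ for each bare vertex inside them.
\item Each bare vertex outside $D_0$ contributes $-0.36$.
\item Each bare vertex of value $1$ outside the caps, with its edges to $u$ and $v$, contributes at most $2(2/5)^2-1=-0.68$. The $d$ neighbors of $y$ are of this kind.
\item The vertex $y$, with its edges, contributes $d/(d-1)^2-d^2/(d-1)^2=-d/(d-1)$.
\end{itemize}
The cost is therefore at most $1.28-0.68d-d/(d-1)-0.18(n_D-d-1)$. To finish, note that $0.68d+d/(d-1)\geqslant3.2+(d+1)/20$ for every integer $d\geqslant2$.
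\end{proof}

\begin{lemma}\label{lem:far}
The set $W$ has at most $160|R|$ far vertices.
\end{lemma}

\begin{proof}
Regard each double vertex, with its two edges to $R$, as an edge of a plane multigraph $H$ on $R$. The cells are exactly the closures of the faces of $H$ that are discs bounded by two parallel edges. Let $J$ be the multigraph on the double vertices in which each cell joins its two corners. Every double vertex lies on at most two cells, so the components of $J$ are paths and cycles. If there is a cycle, then its cells cover the sphere and it is all of $J$.

Call a double vertex an \emph{end} if it lies on fewer than two cells. Keeping one edge of $H$ for each path component of $J$ gives a loopless plane multigraph on $R$ in which no face is a disc bounded by two parallel edges. By Euler's formula it has at most $3|R|$ edges. Thus there are at most $6|R|$ ends. Euler's formula for bipartite graphs also shows that the vertices with $d_R(v)\geqslant3$ send at most $6|R|$ edges to $R$ in total.

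\emph{Mark} the ends and the corners of the bad cells. If $J$ is a cycle with no marked vertex, there are no far vertices. Otherwise, set $f(x)=(3/5)^{1+j}$ for each double vertex $x$, where $j$ is its distance in $J$ from the nearest marked vertex. Give the value $3/5$ to the vertices of $W$ that lie in no cell and are not double. Extend $f$ to the bad cells by Lemma~\ref{lem:bad} and to the other cells by Lemma~\ref{lem:cap}. Set $f=0$ on $R$. An edge of $G[W]$ that lies in no cell has the value $3/5$ at both endpoints, because a double vertex on such an edge is an end.

We now estimate \eqref{eq:Q}. Start a \emph{run} at each end, and at each corner of each bad cell. The run follows $J$, away from that bad cell in the second case, for as long as the values decrease. Every double vertex lies on a run, and so does every cell whose corners have different values. A cell that is not bad and has equal values at its corners costs at most $0$. The $i$-th vertex of a run has value $(3/5)^i$. Hence the vertices and cells of one run contribute at most
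\[\sum_{i\geqslant1}(3/5)^{2i}\big(1+4(2/5)^2\big)=0.9225.\]
The vertices with $d_R(v)\geqslant3$ contribute at most $0.36\cdot6|R|$. Each far vertex either lies in a bad cell, or lies in no cell and contributes $-0.36$. If there are $n_b$ bad cells and $n_f$ far vertices, it follows that
\[0\leqslant Q(f)\leqslant0.9225\,(6|R|+2n_b)+2.16|R|-1.92\,n_b-\frac{n_f}{20}\leqslant8|R|-\frac{n_f}{20}.\qedhere\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:planar}}]
Demaine, Fomin, Hajiaghayi and Thilikos \cite{DFHT} proved that a planar graph $G$ has branchwidth, and hence treewidth, $O(r\sqrt{\gamma_r(G)})$. So planar graphs satisfy condition (i) of Lemma~\ref{lem:reduction} with $r=2$. Condition (ii) is Lemma~\ref{lem:far}. The upper bound is Lemma~\ref{lem:HJT}.
\end{proof}

\section{Minor-closed Classes with Bounded Ratio}\label{sec:classes}

We keep the notation of \eqref{eq:Q}: the set $W$ is stiff and $R=N(W)$, but $G$ need not be planar. For a component $K$ of $G[W]$, the inequality $Q(\one_K)\geqslant0$ shows that
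\begin{equation}\label{eq:bare}
\#\{\text{bare vertices in }K\}\leqslant\sum_{v\in K}\max\{0,d_R(v)-1\}.
\end{equation}
In particular, $|N(K)|\geqslant2$ if $K$ has a bare vertex. The next lemma explains the role of the graphs $B_t$.

\begin{lemma}\label{lem:gadget}
Let $K$ be a component of $G[W]$ with a bare vertex $y$ and with $N(K)=\{a,b\}$. Then $G[K\cup\{a,b\}]$ has a $B_1$ minor in which $a$ and $b$ lie in the branch sets of the two roots.
\end{lemma}

\begin{proof}
It suffices to find, possibly after contractions, two common neighbors of $a$ and $b$ joined by a path of length at least two that avoids $a$ and $b$. Note that among any three vertices of a connected graph, some two are joined by a path of length at least two.

The number of double vertices in $K$ minus the number of bare ones equals $Q(\one_K)$. This is positive by Observation~\ref{obs:stiff}(c), because $(L-I)\one_K$ is $-1$ at $y$. So we are done unless $K$ has exactly two double vertices $x,z$, the edge $xz$ is a bridge of $K$, and $y$ is the only bare vertex of $K$. Say $y$ lies on the same side of the bridge as $x$. Let $K'$ be the component of $K-x$ containing $y$, and let $j$ be the number of neighbors of $x$ in $K'$.

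Let $f$ be $3$ on $K'$, $2$ on the rest of the side of $x$, $1$ on the side of $z$, and $0$ outside $K$. By \eqref{eq:Q},
\[Q(f)=j+1+4+1-9=j-3.\]
At $y$, the vector $(L-I)f$ is $-2$ or $-3$. So $Q(f)>0$ by Observation~\ref{obs:stiff}(c), and $j\geqslant4$.

If $K'$ has neighbors of both $a$ and $b$, contract it to a vertex and use the path $K',x,z$. Otherwise we may assume that every vertex of $K'-y$ is adjacent to $a$. After the edge $xb$ is contracted, $a$ and $b$ have at least three common neighbors in the connected graph $K'$, and again we are done.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:classes}}]
If $\mathcal C$ contains every $B_t$, the ratio is unbounded by Section~\ref{sec:examples}. Suppose that $\mathcal C$ contains neither $B_t$ nor $K_{3,s}$, where we may take $s\geqslant3$. We verify the conditions of Lemma~\ref{lem:reduction} with $r=1$. Graphs that exclude a fixed planar minor have bounded treewidth \cite{RS5}, and $B_t$ is planar, so (i) holds.

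For (ii), let $W$ be stiff in $G\in\mathcal C$. The graph $G$ is $K_{s+3}$-minor-free, and we write $\delta=\delta_{s+3}$. Let $\mathcal K$ be the set of components of $G[W]$ that have a bare vertex.

We first show that two vertices $a,b\in R$ have fewer than $3st$ common neighbors in any $K\in\mathcal K$. Suppose not, and take a minimal subtree of $K$ containing them all. Its leaves are common neighbors of $a$ and $b$. If it has at least $s$ leaves, contracting its other vertices gives a $K_{3,s}$ minor. Otherwise it is a union of fewer than $s$ paths. One of these contains at least $3t$ common neighbors, which gives a $B_t$ minor. Both are impossible. By \eqref{eq:bare} and Lemma~\ref{lem:overlap}, it follows that $K$ has at most $6\delta^2st|N(K)|$ bare vertices.

Next we bound $|\mathcal K|$. Assign to as many $K\in\mathcal K$ as possible a pair of vertices in $N(K)$, using no pair twice. The pairs used form a graph $H$ on $R$ that is a minor of $G$. It is $2\delta$-degenerate, with at most $\delta|R|$ edges and at most $2\delta^2|R|$ triangles. If $K$ is unassigned, then $N(K)$ is a clique of $H$ with at least two vertices. By Lemma~\ref{lem:gadget}, an edge of $H$ equals $N(K)$ for fewer than $t$ members of $\mathcal K$. As $G$ has no $K_{3,s}$ minor, a triangle of $H$ is contained in $N(K)$ for fewer than $s$ members. Hence
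\[|\mathcal K|\leqslant(\delta+t\delta+2s\delta^2)|R|.\]

Contracting each member of $\mathcal K$ to a vertex gives $\sum_{K\in\mathcal K}|N(K)|\leqslant\delta(|\mathcal K|+|R|)$. So $W$ has $O_{s,t}(|R|)$ bare vertices, which is condition (ii).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have not optimized the constants. The proofs give $C_h=O(h^4\log^3h)$ and $c_h=O(h^6\log^4h)$. The Ramanujan graphs of Section~\ref{sec:examples} have no $K_h$ minor when $\binom h2>5n/2$, so neither constant can be $o(h^2)$. It would be interesting to find the analogue of the constant $4/3$ for outerplanar graphs, for series-parallel graphs, and for planar graphs of girth five.

Theorem~\ref{thm:classes} leaves open the minor-closed classes that contain every $K_{3,s}$. If the ratio is bounded on such a class, then the class excludes some $B_t$ and so has bounded treewidth. We ask for a complete list of obstructions in this case. The problem from \cite{CJT} of characterizing the graphs with $\mu=\gamma$ is not addressed by our methods.

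\end{document}
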